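\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,vmargin=2.9cm,hmargin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\E{\mathbb E}
\newcommand\p{\mathbb P}
\newcommand\g{\mathfrak g}
\newcommand\so{\mathfrak{so}}
\newcommand\ps{\mathsf s}
\newcommand\e{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title[Quasilinear systems with nonlinear gradient noise]{A sharp local-in-time theory for quasilinear systems with nonlinear gradient noise}
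\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the Friedrichs--Kato theory of symmetrizable hyperbolic systems survives a Stratonovich noise that is itself a quasilinear first-order system. The cancellation estimate behind the existing local theories for singular SDEs is in general false for such noise. We replace it by an algebraic condition: the skew-symmetric matrices commuting with the noise symbols should form a space of constant dimension. For one Brownian motion this means constant multiplicities. Under this condition we prove existence, uniqueness, stability and a blow-up criterion in $H^s(\T^d)$, $s>d/2+2$. For translation-invariant noise symbols, the condition is also necessary for well-posedness under all adapted symmetric drifts and all lower-order terms.\\
As applications, we construct classical solutions of systems of conservation laws with Brownian fluxes and of the shallow water equations with depth-dependent transport noise. We also give an autonomous symmetric system with constant-coefficient noise that has no local solution for some arbitrarily small smooth data.
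\end{abstract}

\maketitle

\section{Introduction}

Let $W_1,\dots,W_m$ be independent Brownian motions. We study the following Cauchy problem for an $\R^n$-valued unknown on $\T^d=(\R/2\pi\mathbb Z)^d$:
\begin{equation}\label{eq}
\dd u=X_0(u)\dd t+\sum_{k=1}^mX_k(u)\circ\dd W_k,\quad u(0)=u_0,\qquad
X_k(u)=\sum_{j=1}^dA_k^j(t,x,u)\partial_ju+G_k(t,x,u).
\end{equation}
The matrices $A_k^j$ have a common symmetrizer $S(t,x,u)$. The main example is a system of conservation laws with a convex entropy whose flux is white in time.

Without noise, a symmetrizer is all that local well-posedness requires, by the theorems of Friedrichs \cite{Fr} and Kato \cite{Ka}; see \cite{Kim} for noise without derivatives. If the noise contains derivatives, \eqref{eq} is a singular SDE in the sense of Alonso-Or\'an, Rohde and Tang \cite{ART}. Their local theory rests on a cancellation between the It\^o correction and the quadratic variation. For a linear noise operator $L$ it reads
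\begin{equation}\label{cancel}
(L^2w,w)_{H^s}+\|Lw\|_{H^s}^2\le C\|w\|_{H^s}^2 .
\end{equation}
This holds for Lie transport noise \cite{Ho,CFH,ART}. Estimates of the same kind underlie the extensions to linear pseudo-differential noise by Tang and Wang \cite{TW} and by Karlsen, Tang and Wang \cite{KTW}. Linear systems are solved in \cite{Ab,GGK} under structural conditions on the noise operators. Nonlinear gradient noise is well understood for \emph{scalar} equations, through stochastic characteristics \cite{Ku} and the kinetic theory of Lions, Perthame and Souganidis \cite{LPS}. Neither tool applies to general systems, and we know of no earlier local theory for \eqref{eq} with matrix-valued nonlinear noise.

The obstruction is that \eqref{cancel} fails for systems. Let
\[
\ps_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\ps_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\ps_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
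\]
For $L=\ps_3\partial_x+\ps_1$ the left side of \eqref{cancel} is $2\|w\|_{H^s}^2+2(\ps_3\partial_xw,\ps_1w)_{H^s}$, which is an indefinite form of order one. Zero-order couplings such as $\ps_1$ cannot be assumed away, because they appear as soon as a nonlinear noise is differentiated.

We have two goals.
\begin{enumerate}
\item The first is to find the condition that replaces \eqref{cancel}. Consider the real skew-symmetric matrices that commute with all the symmetrized noise symbols. Theorem \ref{main} shows that \eqref{eq} is locally well-posed if this space has constant dimension. If the symmetrizer and the noise symbols do not depend on $(t,x)$, then constant dimension is \emph{necessary and sufficient} for well-posedness under all adapted symmetric drifts and lower-order terms. This is a stochastic counterpart of the classical problem of strong hyperbolicity \cite{IP}.
\item The second is to apply the criterion. In Section \ref{sec:app} we obtain classical solutions of systems of conservation laws with Brownian fluxes and of a shallow water model with nonlinear transport noise. We also show that Kato's theorem fails for an autonomous system of four equations with one quadratic term and a constant-coefficient noise.
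\end{enumerate}

For sufficiency we add to the Sobolev energy a solution-dependent corrector of one order less, whose symbol solves a least squares problem. This combines the modified energies of dispersive theory (see e.g.~\cite{HITW}) with the perturbed test functions of stochastic averaging \cite{PSV}. For necessity we use the frequencies at which the least squares problem degenerates. There an adapted drift can hold a Fourier mode in a polarization that extracts energy from the noise. In the autonomous example this feedback is produced by the system itself, and it acts like the area correction found by McShane \cite{Mc}. The assignment of separate time scales to lacunary frequencies follows deterministic counterexamples such as those of \cite{CM}.

\section{A criterion for quasilinear singular SDEs}

\subsection{Notations and definitions}

We fix a stochastic basis satisfying the usual conditions and carrying $W_1,\dots,W_m$. We write $\|\cdot\|_r$ for the norm of $H^r(\T^d)$, $(f,g)=\re\int f\cdot\bar g\dd x$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Repeated spatial indices are summed. The space of real skew-symmetric matrices is $\so(n)$, and $|\cdot|$ is the Hilbert--Schmidt norm on matrices. Throughout, $s>d/2+2$. Equation \eqref{eq} stands for the It\^o equation
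\begin{equation}\label{ito}
\dd u=\Big(X_0(u)+\frac12\sum_{k=1}^mDX_k(u)X_k(u)\Big)\dd t+\sum_{k=1}^mX_k(u)\dd W_k ,
\end{equation}
where $DX_k(u)$ is the linearization of $X_k$ at $u$.

\begin{Definition}[Solutions]
A local solution is a pair $(u,\tau)$, where $\tau\ge0$ is a finite stopping time, $u(\cdot\wedge\tau)$ is adapted and continuous in $H^s$, and \eqref{ito} holds in $H^{s-2}$ on $[0,\tau]$. A pair $(u,\tau^*)$ is a maximal solution if $\tau^*>0$ a.s., there are local solutions $(u,\tau_l)$ with $\tau_l\uparrow\tau^*$, and $\limsup_{t\uparrow\tau^*}\|u(t)\|_s=\infty$ a.s.\ on $\{\tau^*<\infty\}$.
\end{Definition}

\begin{Definition}[Well-posedness]
Problem \eqref{eq} is well-posed in $H^s$ if the following hold.
\begin{enumerate}[label={\rm(W\arabic*)}]
\item\label{W1} Every $\mathcal F_0$-measurable $H^s$-valued datum has a maximal solution. Two local solutions with the same datum agree as long as both exist.
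\item\label{W2} For all $M,\eta>0$ there are $T,C>0$ with the following property. If $u_0,v_0$ are deterministic and $\|u_0\|_s,\|v_0\|_s\le M$, then with probability at least $1-\eta$ both solutions exist on $[0,T]$ and
\begin{equation}\label{stab}
\sup_{t\le T}\big(\|u\|_s+\|v\|_s\big)\le C,\qquad\sup_{t\le T}\|u-v\|_0\le C\|u_0-v_0\|_0 .
\end{equation}
\end{enumerate}
\end{Definition}

\subsection{Assumptions and main results}

For $\xi\in\R^d$ put $a_k=A_k^j\xi_j$, $\tilde a_k=S^{1/2}a_kS^{-1/2}$ and
\[
\g(t,x,u,\xi)=\big\{q\in\so(n):\ [\tilde a_k(t,x,u,\xi),q]=0\ \text{ for }1\le k\le m\big\}.
\]
Only the principal part of the noise enters this definition.

\begin{Assumption}
All coefficients are real and defined on $[0,\infty)\times\T^d\times\R^n$.
\begin{enumerate}[label={$(\mathbf A_{\arabic*})$}]
\item\label{A1} The matrices $S$ and $A_k^j$, $k\ge1$, are deterministic and smooth. The matrix $S$ is symmetric and positive definite, and each $SA_k^j$ is symmetric.
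\item\label{A2} The functions $G_k$, $k\ge1$, are deterministic and smooth. The coefficients $A_0^j,G_0$ are progressively measurable and smooth in $(x,u)$. They and their $(x,u)$-derivatives have deterministic bounds on bounded sets of $(t,u)$. Each $SA_0^j$ is symmetric.
\item\label{A3} The dimension of $\g(t,x,u,\xi)$ is the same for all $(t,x,u)$ and all $\xi\ne0$.
\end{enumerate}
\end{Assumption}

\begin{Theorem}\label{main}
Let \ref{A1} hold.
\begin{enumerate}[label={\bf(\roman*)}]
\item\label{suff} Under \ref{A2} and \ref{A3}, problem \eqref{eq} is well-posed in $H^s$ for every $s>d/2+2$, and
\begin{equation}\label{blow}
\limsup_{t\uparrow\tau^*}\|u(t)\|_{W^{2,\infty}}=\infty\quad\text{a.s.\ on }\{\tau^*<\infty\}.
\end{equation}
\item\label{nec} Suppose that $S$ and $A_k^j$, $k\ge1$, depend only on $u$ and that \ref{A3} fails. Then there are $x$-independent coefficients $A_0^j,G_0,\dots,G_m$ satisfying \ref{A2} for which \eqref{eq} is not well-posed in any $H^s$, $s>d/2+2$. This remains true if $\|u_0-v_0\|_0$ in \eqref{stab} is replaced by $\|u_0-v_0\|_r$, for any $r\ge0$.
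\item\label{non} If, in addition to the hypotheses of \ref{nec}, $S$ and $A_k^j$, $k\ge1$, are constant, then this system can be taken linear, and there is a deterministic $u_0\in C^\infty$ for which every local solution has $\tau=0$ a.s.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem}
Condition \ref{A3} is easy to check in the following cases.
\begin{itemize}
\item For transport noise the $a_k$, $k\ge1$, are multiples of the identity, so $\g=\so(n)$. The transporting fields may vanish and may depend on $u$.
\item Let $m=1$ and let $n_i$ be the multiplicities of the eigenvalues of $a_1$. Then $\dim\g=\sum n_i(n_i-1)/2$, which drops whenever an eigenvalue splits. Hence \ref{A3} says exactly that $a_1$ has constant multiplicities.
\item If at each point some linear combination of $a_1,\dots,a_m$ has simple spectrum, then $\g=0$. In particular, any noise satisfies \ref{A3} after we add the $d$ terms $\e S^{-1/2}{\rm diag}(1,\dots,n)S^{1/2}\partial_ju\circ\dd W_{m+j}$, however small $\e>0$ is.
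\end{itemize}
\end{Remark}

\subsection{Proof of \ref{suff} in Theorem \ref{main}}

We use the paradifferential operators $T_f$ and the symbol classes $\Gamma^r_\rho$ recalled in Lemma \ref{para}. The a priori bound and the difference estimate are proved together, in the following two settings:
\begin{enumerate}[label=(\Roman*)]
\item $U=w=u$, $\ \sigma=s$, $\ \varrho=1+\|u\|_s$, under the constraints $t\le R$ and $\|u\|_{W^{2,\infty}}\le R$;
\item $U=(u,v)$, $\ w=u-v$, $\ \sigma=0$, $\ \varrho=\|w\|_0$, under the constraints $t\le R$ and $\|U\|_s\le R$.
\end{enumerate}
In both, $S$ and $a_k$ are evaluated at $(t,x,u(x))$. Constants may depend on $R$, and $O_r$ denotes a function whose $H^r$ norm is at most $C\varrho$. Let $X_k$ act on each component of $U$. For any quantity $F(t,U)$ we put
\[
Y_kF=DF(U)[X_k(U)],\qquad\mathcal GF=\partial_tF+Y_0F+\frac12\sum_{k=1}^mY_k^2F .
\]
Then $Y_k^2F=D^2F[X_k,X_k]+DF[DX_kX_k]$, and It\^o's formula for \eqref{ito} takes the form $\dd F=\mathcal GF\dd t+\sum_{k\ge1}Y_kF\dd W_k$.

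\subsubsection{Paralinearization}

\begin{Lemma}\label{lin}
In both settings there are real matrices $b_k$, smooth in $(t,x,U)$ and affine in $\nabla U$, such that, with $L_k=T_{ia_k+b_k}$ and $k\ge1$,
\[
Y_0w=T_{ia_0}w+O_\sigma,\qquad Y_kw=L_kw+O_{\sigma+1},\qquad Y_k^2w=L_k^2w+T_{iY_ka_k}w+O_\sigma .
\]
\end{Lemma}

\begin{proof}
We drop the index $k$.

\emph{Setting} (I). Define $b$ by $DX(u)=A^j\partial_j+b$, that is, $bh=(D_uA^jh)\partial_ju+D_uG\,h$. By (P3),
\[
A^j\partial_ju=T_{A^j}\partial_ju+T_{\partial_ju}A^j+O_{s+1}.
\]
Applying (P4) to $A^j$ and $G$, and then (P2), gives $X=Lu+O_{s+1}$. This also holds for $k=0$, so the first two formulas follow.

Next, $Y^2u=A^j\partial_jX+bX$. Both $X$ and $b$ are bounded in $W^{1,\infty}$ and are $O_{s-1}$. Thus (P1) and (P3) yield
\[
Y^2u=LX+T_Xb+O_s=L^2u+T_Xb+O_s .
\]
Since $b=T_{D_uA^j}\partial_ju+O_s$, (P2) gives $T_Xb=T_{D_uA^jX}\partial_ju+O_s=T_{iYa}u+O_s$.

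\emph{Setting} (II). We have $Yw=\mathcal Lw$, where $\mathcal L=A^j(u)\partial_j+b$ and
\[
bh=\int_0^1\big[(D_uA^j(v+\theta w)h)\partial_jv+D_uG(v+\theta w)h\big]\dd\theta .
\]
Hence $Y^2w=\mathcal L^2w+(YA^j)\partial_jw+(Yb)w$. By Sobolev embedding there is $\gamma\in(0,1)$ such that $A^j$ is bounded in $W^{2+\gamma,\infty}$, $b$ and $YA^j$ are bounded in $W^{1+\gamma,\infty}$, and $Yb$ is bounded in $L^\infty$. By (P5), $\mathcal L-L$ maps $L^2$ to $H^1$ and $H^{-1}$ to $L^2$, and $(YA^j-T_{YA^j})\partial_j$ is bounded on $L^2$. The claims follow, since $\mathcal L^2-L^2=(\mathcal L-L)\mathcal L+L(\mathcal L-L)$.
\end{proof}

\subsubsection{The corrected energy}

The next lemma is the only place where \ref{A3} is used.

\begin{Lemma}\label{alg}
Given real symmetric matrices $h_1,\dots,h_m$ and $\xi\ne0$, there is $q\in\so(n)$ such that
\[
\sum_{k=1}^m\big(h_k+a_k^Tq-qa_k\big)a_k\quad\text{is symmetric.}
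\]
One can take $q$ linear in $(h_k)$, with coefficients that are smooth in $(t,x,u,\xi)$ and homogeneous of degree $-1$ in $\xi$.
\end{Lemma}

\begin{proof}
Consider the map from $\so(n)$ to $m$-tuples of symmetric matrices, and its adjoint,
\begin{equation}\label{K}
Kq=([\tilde a_k,q])_{1\le k\le m},\qquad K^*h=\sum_k[\tilde a_k,h_k].
\end{equation}
Write $h_k=S^{1/2}\tilde h_kS^{1/2}$ and $q=S^{1/2}\tilde qS^{1/2}$. The sum in the statement becomes $S^{1/2}\sum_k(\tilde h+K\tilde q)_k\tilde a_kS^{1/2}$. It is symmetric if and only if $K^*(\tilde h+K\tilde q)=0$. This normal equation is solved by $\tilde q=-K^+\tilde h$, where $K^+$ is the Moore--Penrose inverse. Since $\ker K=\g$, the rank of $K$ is constant, and therefore $K^+$ is smooth.
\end{proof}

For an operator $T$ let $T^{\rm sym}=(T+T^*)/2$. For $\delta\in[0,1]$ put
\[
\omega(\xi)=\langle\xi\rangle^{2\sigma}\langle\delta\xi\rangle^{-4},\qquad p=\omega S\in\Gamma^{2\sigma}_2 .
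\]
The symbol bounds below are uniform in $\delta$. Apply (P2) with $\rho=2$ to $p$ and $a_k$, and with $\rho=1$ to the lower-order symbols. The terms of order $2\sigma+1$ cancel because $pa_k$ is symmetric, and we obtain
\begin{equation}\label{ck}
T_p^{\rm sym}L_k+L_k^*T_p^{\rm sym}=T_{c_k}\quad\text{modulo order }2\sigma-1,
\end{equation}
where
\[
c_k=c_k'+(c_k')^T-\partial_\xi\cdot\partial_x(pa_k),\qquad
c_k'=pb_k+\partial_\xi p\cdot\partial_xa_k+\tfrac12(\partial_\xi\cdot\partial_xp)a_k .
\]
Here $\partial_x$ is the total derivative. The symbols $c_k$ and $Y_kp$ are real and symmetric, are affine in $\nabla U$, and belong to $\Gamma_1^{2\sigma}$.

Let $q$ be given by Lemma \ref{alg} with $h_k=c_k+Y_kp$, multiplied by a smooth function of $\xi$ that vanishes near $0$ and equals $1$ for $|\xi|\ge1$. Then $q\in\Gamma_1^{2\sigma-1}$, the symbol $iq$ is Hermitian, and
\begin{equation}\label{affine}
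q=q^0(t,x,U,\xi)+q^j(t,x,U,\xi)\partial_jU .
\end{equation}
With a constant $\lambda=\lambda(R)$, the corrected energy is
\[
E^\delta(t,U)=(Pw,w),\qquad P=T_{p+iq}^{\rm sym}+\lambda\,\omega(D)\langle D\rangle^{-2}.
\]

\begin{Lemma}\label{energy}
If $\lambda$ is large, the following hold in both settings.
\begin{enumerate}[label={\rm(\alph*)}]
\item For $\delta=0$, we have $C^{-1}\|f\|_\sigma^2\le(Pf,f)\le C\|f\|_\sigma^2$ for all $f\in H^\sigma$.
\item The norm of $DP(U)[V]:H^\sigma\to H^{-\sigma}$ is at most $C\|V\|_{L^\infty}$.
\item For smooth $U$ and all $\delta\in[0,1]$,
\begin{equation}\label{key}
|\mathcal GE^\delta|+\sum_{k=1}^m|Y_kE^\delta|\le C\varrho^2 .
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from \eqref{garding} and interpolation, since $T_{iq}$ has order $2\sigma-1$. By \eqref{affine}, $Dq[V]$ is the sum of $\partial_j(q^jV)$ and terms in which $V$ is not differentiated. So (b) follows from (P1).

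We turn to (c). By (P1), $D^2P[V,V]$ has order $2\sigma$, with norm at most $C\|V\|_{W^{1,\infty}}^2$. Moreover $X_k$ is bounded in $W^{1,\infty}$ and $DX_kX_k$ is bounded in $L^\infty$. Together with (b), this shows that $\partial_tP$, $Y_0P$, $Y_kP$ and $Y_k^2P$ are bounded from $H^\sigma$ to $H^{-\sigma}$. Since $Y_kq\in\Gamma_0^{2\sigma-1}$, \eqref{ck} and (P2) give, modulo order $2\sigma-1$,
\begin{equation}\label{first}
Y_kP=T_{Y_kp},\qquad PL_k+L_k^*P=T_{c_k+a_k^Tq-qa_k}.
\end{equation}
Write $\equiv$ for equality up to $O(\varrho^2)$. Lemma \ref{lin} and \eqref{first} show that
\[
Y_kE^\delta\equiv((PL_k+L_k^*P)w,w)\equiv0 .
\]
By the adjoint formula in (P2),
\begin{equation}\label{skew}
(T_{if}w,w)\equiv0\quad\text{if $f\in\Gamma_1^{2\sigma+1}$ is real, and symmetric for $|\xi|\ge1$.}
\end{equation}
In particular $Y_0E^\delta\equiv2(T_{ipa_0}w,w)\equiv0$. Finally, Lemma \ref{lin}, \eqref{first} and (P2) yield
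\begin{align*}
\tfrac12Y_k^2E^\delta&=(PY_k^2w,w)+(PY_kw,Y_kw)+2((Y_kP)Y_kw,w)+\tfrac12((Y_k^2P)w,w)\\
&\equiv((PL_k+L_k^*P)L_kw,w)+(PT_{iY_ka_k}w,w)+2((Y_kP)L_kw,w)\equiv(T_{if_k}w,w),
\end{align*}
where
\[
f_k=\big(c_k+Y_kp+a_k^Tq-qa_k\big)a_k+Y_k(pa_k).
\]
In the second line we used that the remainder in $Y_kw$ is $O_{\sigma+1}$, so that it can be paired with $PL_kw\in H^{-\sigma-1}$. Each $Y_k(pa_k)$ is symmetric by \ref{A1}. By the choice of $q$, the sum $\sum_kf_k$ is therefore symmetric for $|\xi|\ge1$, and \eqref{skew} completes the proof.
\end{proof}

\begin{Lemma}\label{itolem}
In setting {\rm(I)} with $\delta>0$, and in setting {\rm(II)}, It\^o's formula for $E^\delta$ and the bound \eqref{key} hold along solutions of \eqref{ito} with bounded paths in $H^s$.
\end{Lemma}

\begin{proof}
In these cases $\omega$ has order at most $2s-4$. The space $H^{s-2}\subset L^\infty$ is an algebra, and it acts on $H^{s-3}$ by multiplication. For $U\in H^{s-2}$, formula \eqref{affine} thus gives $q(\cdot,\xi)\in H^{s-3}$, with the corresponding symbol bounds. Writing $q=(1-\Delta_x)(1-\Delta_x)^{-1}q$ expresses $q$ as a sum of symbols in $\Gamma^{2s-5}_0$ and their first $x$-derivatives. By (P1), $P$ has order $2s-4$. The same applies to all derivatives of $P$ in $(t,U)$. Hence $E^\delta$ is smooth on $[0,\infty)\times H^{s-2}$, with derivatives bounded on bounded sets, and \cite[Theorem 4.32]{DZ} applies in $H^{s-2}$. Both sides of \eqref{key} are continuous on $H^s$, so \eqref{key} extends by mollification.
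\end{proof}

\subsubsection{Approximation scheme and uniform estimates}

Assume for now that $\|u_0\|_s\le M$ a.s. We only consider $\e<M^{-2}$, and $R$ larger than the Sobolev bound for $\|u_0\|_{W^{2,\infty}}$. Multiply the coefficients of \eqref{ito} by a compactly supported Lipschitz function of $\|u\|_s$ that equals $1$ on $[0,\e^{-1/2}]$. Add $-\e\Delta^2u$ to the drift and replace $u_0$ by ${\rm e}^{-\e\Delta^2}u_0$.

On bounded time intervals, the truncated drift and diffusion are Lipschitz from $H^s$ to $H^{s-2}$ and to $H^{s-1}$, respectively. The semigroup ${\rm e}^{-\e t\Delta^2}$ gains $\gamma$ derivatives at the cost $C_\e(1+t^{-\gamma/4})$. The usual contraction and factorization argument \cite[Chapter 7]{DZ} gives a global solution $u^\e$ that is continuous in $H^s$. By the same smoothing bound and localization, continuity in $H^r$, $r\ge s$, implies continuity in $H^{r+1/2}$. So $u^\e$ is a continuous semimartingale in every $H^r$. Define
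\[
\tau^\e_R=R\wedge\inf\big\{t:\ \|u^\e(t)\|_{W^{2,\infty}}\ge R\ \text{ or }\ \|u^\e(t)\|_s\ge\e^{-1/2}\big\}.
\]

\begin{Lemma}\label{approx}
We have
\begin{equation}\label{unif}
\E\Big[\sup_{t\le\tau_R^\e}\|u^\e\|_s^2+\e\int_0^{\tau_R^\e}\|u^\e\|_{s+2}^2\dd t\Big]\le C(R,M).
\end{equation}
Moreover, $\sup_{t\le\tau_R^\e\wedge\tau_R^{\e'}}\|u^\e-u^{\e'}\|_{W^{2,\infty}}\to0$ in probability as $\e,\e'\to0$.
\end{Lemma}

\begin{proof}
Apply It\^o's formula to $E^0$ in setting (I), with $u=u^\e$. We have $\|\Delta^2u\|_{L^\infty}\le C\|u\|_{s+2}$. By \eqref{garding} and Lemma \ref{energy}(b), the viscosity contributes
\begin{align*}
-2\e(P\Delta^2u,u)-\e(DP[\Delta^2u]u,u)&\le-2c\e\|u\|_{s+2}^2+C\e(1+\|u\|_{s+2})\|u\|_s^2\\
&\le-c\e\|u\|_{s+2}^2+C(1+\e\|u\|_s^2)\|u\|_s^2
\end{align*}
for some $c>0$. Up to time $\tau_R^\e$ we have $\e\|u\|_s^2\le1$. Thus \eqref{unif} follows from \eqref{key}, the Burkholder--Davis--Gundy (BDG) inequality and Gr\"onwall's lemma.

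Now let $U=(u^\e,u^{\e'})$. Stop at $\tau_R^\e\wedge\tau_R^{\e'}$, or earlier if $\|U\|_s$ reaches a level $R'\ge R$. By \eqref{unif}, the latter has probability at most $C(R,M)/R'^2$. Use $E^0$ in setting (II), with $R'$ in place of $R$. By Lemma \ref{energy}(b), the viscous terms contribute at most $C(\e\|u^\e\|_{s+2}+\e'\|u^{\e'}\|_{s+2})$. By \eqref{unif}, the time integral of this quantity has expectation $O(\sqrt\e+\sqrt{\e'})$. So \eqref{key}, BDG and Gr\"onwall give $\E\sup\|u^\e-u^{\e'}\|_0^2\to0$ for the stopped processes. Interpolate with the $H^s$ bound and let $R'\to\infty$.
\end{proof}

\subsubsection{Concluding the proof of \ref{suff}}

\emph{Step 1: Existence and the blow-up criterion.} Write $|f|_t=\sup_{[0,t]}\|f\|_{W^{2,\infty}}$. By Lemma \ref{approx} we can choose $\e_N\downarrow0$ such that $u^N=u^{\e_N}$ satisfies the following outside an event of probability $2^{-N}$. Neither $\tau_N^{\e_N}$ nor $\tau_N^{\e_{N+1}}$ is caused by the $H^s$ threshold, and $\|u^{N+1}-u^N\|_{W^{2,\infty}}\le2^{-N}$ up to their minimum. By the Borel--Cantelli lemma and continuity, a.s.\ for all large $N$,
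\begin{equation}\label{chain}
t\le N\ \text{ and }\ |u^N|_t\le N-1\quad\Longrightarrow\quad|u^{N+1}-u^N|_t\le2^{-N}.
\end{equation}
The conclusion implies the hypothesis for $N+1$, so \eqref{chain} can be iterated.

It follows that $\{t\ge0:\sup_N|u^N|_t<\infty\}$ is an interval $[0,\tau^*)$ with $\tau^*>0$, and that $u^N$ converges on it, locally uniformly in $W^{2,\infty}$, to an adapted process $u$. By its definition, $\tau^*$ is a stopping time. Suppose that $\tau^*<\infty$ and $\|u\|_{W^{2,\infty}}\le B$ on $[0,\tau^*)$. For large $N$ and $t<\tau^*$, the bound $|u^N|_t\le N-1$ improves by \eqref{chain} to $|u^N|_t\le B+1$. By continuity $|u^N|_{\tau^*}\le B+1$, which contradicts the definition of $\tau^*$. This proves \eqref{blow}.

Consequently $\theta_R=R\wedge\inf\{t:\|u(t)\|_{W^{2,\infty}}\ge R\}$ satisfies $\theta_R<\tau^*$ and $\theta_R\uparrow\tau^*$. Almost surely $\tau_{R+1}^{\e_N}\ge\theta_R$ for large $N$. So \eqref{unif} and Fatou's lemma give
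\begin{equation}\label{lim}
\E\sup_{t\le\theta_R}\|u\|_s^2\le C(R,M).
\end{equation}
On $[0,\theta_R]$ the coefficients of \eqref{ito} along $u^N$ converge uniformly in $L^2$, and $\e_N\Delta^2u^N\to0$ in $H^{-4}$. Hence $u$ satisfies \eqref{ito} there.

\emph{Step 2: Time continuity.} By \eqref{lim}, $u$ is weakly continuous in $H^s$. Stop it at $\theta_R$, or earlier if $\|u\|_s$ exceeds a level $R'$. It suffices to treat the stopped process. By Lemmas \ref{itolem} and \ref{barrier}, the $\frac13$-H\"older seminorm of $t\mapsto E^\delta(t,u(t))$ has expectation bounded uniformly in $\delta>0$. Its lower limit along a sequence $\delta\to0$ is therefore a.s.\ finite.

As $\delta\to0$, the operators $P$ stay bounded from $H^s$ to $H^{-s}$ and converge in norm from $H^{s+1}$ to $H^{-s}$. Thus $E^\delta(t,u(t))\to E^0(t,u(t))$ for \emph{every} $t$, and $E^0(t,u(t))$ is a.s.\ continuous. For $\delta=0$, the operator $P(t)$ is norm continuous in $t$, since $u$ is continuous in $W^{1,\infty}$. So $(P(t_0)u(t),u(t))\to(P(t_0)u(t_0),u(t_0))$ as $t\to t_0$. This quadratic form defines an equivalent Hilbert norm on $H^s$, and weak continuity improves to strong continuity.

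\emph{Step 3: Uniqueness and stability.} Let $u,v$ be local solutions, stopped when either of them ends or when $t$ or $\|(u,v)\|_s$ reaches $R'$. Lemma \ref{itolem} in setting (II), BDG and Gr\"onwall give
\begin{equation}\label{lip}
\E\sup_t\|u-v\|_0^2\le C(R')\,\E\|u_0-v_0\|_0^2 .
\end{equation}
This proves uniqueness. Unbounded data are handled by restricting to the $\mathcal F_0$-measurable sets $\{l-1\le\|u_0\|_s<l\}$, $l\in\mathbb N$. So \ref{W1} holds.

For \ref{W2}, take $R\ge2$ with $R\ge\|u_0\|_{W^{2,\infty}}+1$ for all $\|u_0\|_s\le M$. For $T\le1$, equation \eqref{ito} gives $\E\sup_{t\le T\wedge\theta_R}\|u-u_0\|_0^2\le CT$. Interpolating with \eqref{lim}, we find that $\p(\theta_R\le T)\to0$ as $T\to0$, uniformly in $u_0$. Now \eqref{stab} follows from \eqref{lim}, \eqref{lip} and Chebyshev's inequality.\qed

\subsection{Proof of \ref{nec} and \ref{non} in Theorem \ref{main}}

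\subsubsection{Degenerate frequencies}

Let $K(u,\xi)$ be the map \eqref{K}. Its rank is a nonconstant function on the connected space $\R^n\times\R P^{d-1}$. Hence there are $u_*$ and a unit vector $\zeta_*$ at which the rank is not locally constant. By lower semicontinuity, the rank is larger along a sequence $(\bar u,\zeta)\to(u_*,\zeta_*)$. Along this sequence $K(\bar u,\zeta)$ has a singular value $0<\e\to0$.

Let $\xi\in\mathbb Z^d$ be a lattice point nearest to $\e^{-4/3}\zeta$. Since $K$ is linear in $\xi$ and singular values are Lipschitz, $K(\bar u,\xi)$ has a singular value $\mu=\e^{-1/3}+O(1)$. We obtain a sequence of triples $(\bar u,\xi,\mu)$ such that
\begin{equation}\label{seq}
\bar u\to u_*,\qquad\mu\to\infty,\qquad\mu^4/|\xi|\to1,\qquad\mu^2\text{ is an eigenvalue of }K^*K(\bar u,\xi).
\end{equation}
Passing to a subsequence, we assume that either all the $\bar u$ equal $u_*$ or none does.

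\subsubsection{Amplification of one Fourier mode}

In the next lemma all constants depend only on $n$ and $m$. They do not depend on the size of the $\alpha_k$.

\begin{Lemma}\label{amp}
Let $\alpha_1,\dots,\alpha_m$ be real symmetric matrices. Let $J\in\so(n)$ have operator norm $1$ and satisfy $\sum_k[\alpha_k,[\alpha_k,J]]=\mu^2J$, with $\mu$ large. Put $B_k=[\alpha_k,J]/\mu$, and let $\beta\in C([0,1];[0,1])$. Then $\sum_k|B_k|^2\le n$. There are a unit vector $e\in\mathbb C^n$ and a continuous adapted process $\Theta$ of real symmetric matrices, with $|\Theta|\le1$, such that the solution of
\begin{equation}\label{mode}
\dd z=i\mu^4\Theta z\dd t+\sum_k(i\alpha_k+\beta B_k)z\circ\dd W_k,\qquad z(0)=e,
\end{equation}
satisfies, with probability at least $1-C\mu^{-1/3}$,
\[
\log|z(t)|^2\ge\frac\mu{2n}\int_0^t\beta\dd t'-C\mu^{1/3}\quad\text{for all }t\le1 .
\]
\end{Lemma}

\begin{proof}
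Pairing the eigenvalue equation with $J$ gives $\sum_k|B_k|^2=|J|^2\le n$. The Hermitian matrix $Q=-iJ$ satisfies $\bar Q=-Q$. Its spectrum is therefore symmetric about $0$, and its largest eigenvalue is $1$. Some open subinterval of $(0,1)$ of length $1/n$ contains no eigenvalue. Let $\Pi\ne0$ be the spectral projection for the eigenvalues to the right of this interval. Then
\begin{equation}\label{Pi}
\Pi\bar\Pi=0,\qquad Q\ge\tfrac1n\Pi-(I-\Pi).
\end{equation}
Write $\delta_k=[\alpha_k,\cdot\,]$ and $F=(\nu-Q)^{-1}$. We have $\delta_kQ=O(\mu)$, $\sum_k\delta_k^2Q=\mu^2Q$, and
\[
\delta_kF=F(\delta_kQ)F,\qquad\delta_k^2F=2F(\delta_kQ)F(\delta_kQ)F+F(\delta_k^2Q)F .
\]
Integrating in $\nu$ over a contour at distance at least $1/(2n)$ from the spectrum gives
\begin{equation}\label{dPi}
\delta_k\Pi=O(\mu),\qquad\sum_k\delta_k^2\Pi=O(\mu^2).
\end{equation}

Take $e$ in the range of $\Pi$ and use the feedback
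\[
\Theta=\re N,\qquad N=i\big[zz^*/|z|^2,\Pi\big],
\]
with the real part taken entrywise. The map $z\mapsto\Theta z$ is Lipschitz, so \eqref{mode} has a unique solution. It never vanishes, because it solves a linear equation with bounded coefficients.

For a Hermitian matrix $M$ put $\langle M\rangle=z^*Mz/|z|^2$ and $\mathcal D_kM=-i\delta_kM+\beta(B_kM+MB_k)$. It\^o's formula gives
\[
\dd(z^*Mz)=z^*\Big(i\mu^4[M,\Theta]+\frac12\sum_k\mathcal D_k^2M\Big)z\dd t+\sum_kz^*(\mathcal D_kM)z\dd W_k .
\]
From $\sum_k\delta_kB_k=\mu J$ and \eqref{dPi} we find
\[
\mathcal D_kI=O(1),\qquad\frac12\sum_k\mathcal D_k^2I=\beta\mu Q+O(1),\qquad\mathcal D_k\Pi=O(\mu),\qquad\sum_k\mathcal D_k^2\Pi=O(\mu^2).
\]
Also $\langle i[\Pi,\Theta]\rangle={\rm tr}(\Theta N)=|\Theta|^2$. Hence, with $y=\langle\Pi\rangle$,
\begin{align}
\dd\log|z|^2&=\big(\beta\mu\langle Q\rangle+O(1)\big)\dd t+\sum_kO(1)\dd W_k,\label{logz}\\
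\dd y&=\big(\mu^4|\Theta|^2+O(\mu^2)\big)\dd t+\sum_kO(\mu)\dd W_k .\label{dy}
\end{align}

To bound $|\Theta|$ from below, normalize $|z|=1$ and put $z_+=\Pi z$, $z_-=z-z_+$. Then $N=i(z_-z_+^*-z_+z_-^*)$, and $z_+^Tz_+=0$ by \eqref{Pi}. Therefore
\[
|\Theta|^2=\tfrac12|N|^2+\tfrac12{\rm tr}(N\bar N)=y(1-y)+|z_+^Tz_-|^2\ge y(1-y).
\]
So the drift in \eqref{dy} is at least $c\mu^4$ whenever $1-\frac1{4n}\le y\le1-\frac1{8n}$. Since $y(0)=1$, Lemma \ref{barrier} shows that $y>1-\frac1{4n}$ on $[0,1]$ outside an event of probability $C\mu\cdot\mu^{-4/3}$. In that case $\langle Q\rangle\ge\frac1{2n}$ by \eqref{Pi}. The martingale in \eqref{logz} exceeds $\mu^{1/3}$ in modulus with probability at most $C\mu^{-1/3}$, and the lemma follows.
\end{proof}

\subsubsection{Construction of the coefficients}

We proceed by induction on $j$, starting from $t_1=1$. Suppose that $t_j$ and $\bar u_1,\dots,\bar u_{j-1}$ have been chosen. Take $\chi_j\in C_c^\infty(\R^n)$ equal to $1$ near $u_*$ and vanishing at those $\bar u_i$, $i<j$, that differ from $u_*$. Take a nonzero $\beta_j\in C_c^\infty((t_j/2,t_j);[0,1])$ with $\|\beta_j\|_{C^j}\|\chi_j\|_{C^j}\le2^{-j}$.

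Next pick $(\bar u_j,\xi_j,\mu_j)$ from the sequence \eqref{seq}. Lemma \ref{amp}, with $\alpha_k=\tilde a_k(\bar u_j,\xi_j)$ and $\beta=\beta_j$, provides $B_{k,j}$, $e_j$, $\Theta_j$ and $z_j$. The growth in that lemma is exponential in $\mu_j$, whereas $|\xi_j|\sim\mu_j^4$. By going far enough along the sequence, we can arrange that $\chi_j=1$ near $\bar u_j$, that $|\xi_j|\ge2$ exceeds all earlier $|\xi_i|$, and that
\[
\p\big(|z_j(t_j)|\ge|\xi_j|^{2j}+1\big)\ge1-2^{-j-1}.
\]
The time $t_{j+1}\in(0,t_j/2)$ is fixed below. With $S_j=S(\bar u_j)$, we set for $t_{j+1}<t\le t_j$
\[
A_0^l=\frac{\mu_j^4(\xi_j)_l}{|\xi_j|^2}\,S(u)^{-1}S_j^{1/2}\Theta_j(t)S_j^{1/2},\qquad
G_k=\beta_j(t)\chi_j(u)\,S_j^{-1/2}B_{k,j}S_j^{1/2}(u-\bar u_j)\quad(k\ge1).
\]
These coefficients are zero for $t\notin(0,1]$, and $G_0=0$. They satisfy \ref{A2}; the smallness of $\beta_j$ makes $G_k$ smooth up to $t=0$. By the choice of the cut-offs, $G_k(t,\bar u_j)=0$ for all $t\le t_j$. Thus the constant $\bar u_j$ solves \eqref{eq} on $[0,t_j]$.

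Linearize \eqref{eq} at $\bar u_j$ and take the datum $\varphi_j=2\re(S_j^{-1/2}e_j{\rm e}^{i\xi_j\cdot x})$. Let $Z_j$ be $S_j^{1/2}$ times the coefficient of ${\rm e}^{i\xi_j\cdot x}$ in the solution. On $(t_{j+1},t_j]$, the processes $Z_j$ and $z_j$ solve the same linear equation \eqref{mode}, with the same process $\Theta_j$. On $[0,t_{j+1}]$, both start at $e_j$ and solve linear equations whose coefficients are bounded independently of $t_{j+1}$ and of all later choices. Hence $\E|Z_j(t_j)-z_j(t_j)|^2\le C_jt_{j+1}$. We fix $t_{j+1}$ so small that, whatever the later choices are,
\begin{equation}\label{grow}
\p\big(|Z_j(t_j)|\ge|\xi_j|^{2j}\big)\ge1-2^{-j}.
\end{equation}

\subsubsection{Concluding the proof of \ref{nec} and \ref{non}}

Suppose that the system is well-posed in $H^s$, with $\|u_0-v_0\|_r$ on the right of \eqref{stab}. Let $T,C$ correspond to $\eta=1/2$ and $M=1+\sup_j\|\bar u_j\|_s$. Fix $j$ with $t_j\le T$. For small $\delta>0$, let $u$ be the solution with datum $\bar u_j+\delta\varphi_j$, and put $w=u-\bar u_j$ and
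\[
\theta=t_j\wedge\inf\big\{t:\ \|u\|_s>C\ \text{ or }\ \|w\|_0>C\delta\|\varphi_j\|_r\big\}.
\]
By \ref{W1} and \ref{W2}, $\p(\theta=t_j)\ge1/2$.

On $[0,\theta]$ the coefficients of \eqref{ito} differ from their linearizations at $\bar u_j$ by $O(|w|^2+|\nabla w|^2+|w||\nabla^2w|)$. The $L^1$ norm of this error is $O(\|w\|_0\|w\|_2)=O(\delta^{2-2/s})=o(\delta)$. Gr\"onwall's lemma for the Fourier coefficient $\hat w(t,\xi_j)$ therefore gives
\[
\E\big|\delta^{-1}S_j^{1/2}\hat w(\theta,\xi_j)-Z_j(\theta)\big|^2\to0\quad\text{as }\delta\to0 .
\]
It follows that $\p(|Z_j(t_j)|\le C'|\xi_j|^r)\ge1/2$, with $C'$ independent of $j$. This contradicts \eqref{grow} for large $j$ and proves \ref{nec}.

For \ref{non} we may take $\bar u_j=0$ and $\chi_j\equiv1$. The system is then linear, and its Fourier modes decouple. The datum $u_0=\sum_j|\xi_j|^{-j}\varphi_j$ is smooth. Any local solution satisfies $S^{1/2}\hat u(t_j,\xi_j)=|\xi_j|^{-j}Z_j(t_j)$ on $\{\tau\ge t_j\}$. By \eqref{grow} and the Borel--Cantelli lemma, $\|u(t_j)\|_0\to\infty$ a.s.\ on $\{\tau>0\}$. Since $t_j\to0$, this forces $\tau=0$ a.s.\qed

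\section{Applications to hyperbolic systems with gradient noise}\label{sec:app}

\subsection{The models}

\subsubsection{Conservation laws with Brownian fluxes}
The analogue for systems of the equations in \cite{LPS} is
\begin{equation}\label{cl}
\dd u+\partial_jF_0^j(u)\dd t+\sum_{k=1}^m\partial_jF_k^j(u)\circ\dd W_k=0 .
\end{equation}
We assume that the fluxes are smooth on $\R^n$ and share a smooth entropy with positive definite Hessian. This Hessian symmetrizes every $D_uF_k^j$, see \cite{FL}.

\subsubsection{Shallow water with depth-dependent transport noise}
Let $h>0$ be the depth and $v$ the velocity on $\T^2$, and let $g>0$. Suppose that the unresolved velocity is $f(h)\sum_k\sigma_k(x)\circ\dd W_k$, with a smooth amplitude $f$ and smooth vector fields $\sigma_k$. This leads to
\begin{equation}\label{sw}
\left\{\begin{aligned}
&\dd h+\dv(hv)\dd t+\sum_k\dv\big(hf(h)\sigma_k\big)\circ\dd W_k=0,\\
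&\dd v+(v\cdot\nabla v+g\nabla h)\dd t+\sum_kf(h)\,\sigma_k\cdot\nabla v\circ\dd W_k=0 .
\end{aligned}\right.
\end{equation}
For $f(h)=1/h$ and $\dv\sigma_k=0$, the noise conserves the energy $\frac12\int(h|v|^2+gh^2)\dd x$.

\subsubsection{A system with constant-coefficient noise}
The drift in Theorem \ref{main}\ref{nec} is random. To show that the instability does not depend on this, we consider on $\T^3$, for scalar $a,b$ and $w\in\R^2$,
\begin{equation}\label{auto}
\dd a=-\partial_1a\dd t+b\circ\dd W,\qquad\dd b=0,\qquad\dd w=a\,\ps_3\partial_2w\dd t+(\ps_3\partial_3w+\ps_1w)\circ\dd W .
\end{equation}
This system is symmetric, so Kato's theorem applies to it whenever $W$ is replaced by a smooth path. Here $\dim\g=1$ for $\xi_3\ne0$ and $\dim\g=6$ for $\xi_3=0$.

\subsection{Main results}

\begin{Theorem}\label{models}
Let $s>d/2+2$. The following problems are well-posed in $H^s$ and obey the blow-up criterion \eqref{blow}:
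\begin{enumerate}[label={\rm(\alph*)}]
\item system \eqref{cl}, if $m=1$ and $\xi_jD_uF_1^j$ has constant multiplicities;
\item system \eqref{cl}, if for all $u$ and $\xi\ne0$ some linear combination of the matrices $\xi_jD_uF_k^j$, $k\ge1$, has simple spectrum;
\item system \eqref{sw} in the unknown $(\log h,v)$, if $f'$ has no zero and the $\sigma_k(x)$ span $\R^2$ at every $x$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Parts (a) and (b) follow from Theorem \ref{main}\ref{suff} and Remark \ref{rem}. In (c), $S={\rm diag}(gh,1,1)$ is a symmetrizer and the noise symbols are $-(\sigma_k\cdot\xi)\,{\rm diag}(f+hf',f,f)$. For $\xi\ne0$ some $\sigma_k\cdot\xi$ is nonzero, so $\dim\g=1$ everywhere.
\end{proof}

\begin{Theorem}\label{fail}
Every neighbourhood of $0$ in $C^\infty(\T^3;\R^4)$ contains a deterministic datum for which every local solution of \eqref{auto} in $H^s$, $s>7/2$, has $\tau=0$ a.s.
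\end{Theorem}

\subsection{Failure of Kato's theorem: Proof of Theorem \ref{fail}}

Let $\psi$ be smooth, with $\psi=1$ on $(-\infty,0]$ and $\psi=0$ on $[1,\infty)$. Let $e\in\mathbb C^2$ be a unit vector with $\ps_2e=e$. Put
\[
\ell_j=2^{-j},\qquad t_j=2^{-j-1},\qquad\mu_j=4^j,\qquad\kappa_j=\mu_j^6,\qquad N_j=\kappa_j^j .
\]
For $x_1\in[-\pi,\pi]$ we take $a_0=0$ and
\[
b_0(x_1)=\sum_{j\ge j_0}\frac{\mu_j\kappa_j}{N_j}\,\psi'\big(\kappa_j(\ell_j-x_1)\big),\qquad
w_0=\sum_{j\ge j_0}2N_j^{-j}\re\big(e\,{\rm e}^{i(N_jx_2+\mu_jx_3)}\big).
\]
Both series converge in $C^\infty$, and their sums tend to $0$ as $j_0\to\infty$. The first two equations in \eqref{auto} are linear, so every local solution has
\begin{equation}\label{a}
b=b_0,\qquad a(t,x)=\int_0^tb_0(x_1-t+r)\dd W(r).
\end{equation}

Fix $j$ and drop it from the notation. The coefficient of ${\rm e}^{i(Nx_2+\mu x_3)}$ in $w(t,\ell,\cdot,\cdot)$ equals $N^{-j}z(t)$ on $[0,\tau]$, where $z$ is the global solution of
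\[
\dd z=i\ps_3z\circ\dd\phi+\ps_1z\circ\dd W,\quad z(0)=e,\qquad\phi(t)=\mu W(t)+N\int_0^ta(r,\ell)\dd r .
\]
For $0\le r\le t_j$, only the $j$-th term contributes to $b_0(\ell-r)$. So for $t\le t_j$, the stochastic Fubini theorem and an integration by parts give
\[
\phi(t)=\mu\int_0^t\psi(\kappa(t-r))\dd W(r)=-\mu\int_0^1\psi'(r)\big(W(t)-W((t-r/\kappa)_+)\big)\dd r .
\]
Hence $|\phi|\le C\mu\kappa^{-1/3}[W]_{1/3}=C[W]_{1/3}/\mu$, with the H\"older seminorm taken on $[0,1]$. The phase is thus very small, although its martingale part is $\mu W$. In particular, $\theta=t_j\wedge\inf\{t:|\phi(t)|\ge\mu^{-1/2}\}$ equals $t_j$ outside an event of probability $C\mu^{-1/2}$.

The process $v={\rm e}^{-i\phi\ps_3}z$ solves $\dd v=Bv\circ\dd W$ with $B=\ps_1\cos2\phi+\ps_2\sin2\phi$. In It\^o form,
\[
\dd v=\Big(\mu(\ps_2\cos2\phi-\ps_1\sin2\phi)+\frac12\Big)v\dd t+Bv\dd W .
\]
On $[0,\theta]$ the drift matrix is $\mu\ps_2+O(\mu^{1/2})$. With $y=v^*\ps_2v/|v|^2$ we obtain
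\[
\dd y=\big(2\mu(1-y^2)+O(\mu^{1/2})\big)\dd t+O(1)\dd W,\qquad
\dd\log|v|^2=\big(2\mu y+O(\mu^{1/2})\big)\dd t+O(1)\dd W .
\]
Since $y(0)=1$, Lemma \ref{barrier} applies with the interval $[\frac12,\frac34]$. Outside an event of probability $C\mu^{-1/3}$, we have $\theta=t_j$ and $y\ge\frac12$ on $[0,t_j]$, and the martingale part of $\log|v|^2$ stays below $\mu^{1/3}$ in modulus. Then, for large $j$,
\[
\log|z(t_j)|^2\ge(\mu_j-C\mu_j^{1/2})t_j-\mu_j^{1/3}\ge2^{j-2}.
\]
By the Borel--Cantelli lemma this holds a.s.\ for all large $j$. On the other hand, $\log N_j^j=O(j^3)$. Therefore $\|w(t_j)\|_{L^\infty}\to\infty$ a.s.\ on $\{\tau>0\}$, and so $\tau=0$ a.s.\qed

\subsection{Further examples}

\begin{Remark}
Add $\e\ps_3\partial_1w\circ\dd W_2+\e\ps_3\partial_2w\circ\dd W_3$ to the last equation of \eqref{auto}, with two further independent Brownian motions. Then $\dim\g=1$ for all $\xi\ne0$, and the system is well-posed for every $\e>0$.
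\end{Remark}

\begin{Remark}
Zero-order terms are not needed for nonexistence. Consider on $\T^4$ the symmetric system
\[
\dd a=-\partial_1a\dd t+b\,\partial_4a\circ\dd W,\qquad\dd b=\dd c=0,\qquad\dd w=a\,\ps_3\partial_2w\dd t+(\ps_3\partial_3w+c\,\ps_1\partial_4w)\circ\dd W .
\]
Let $\gamma$ be smooth and periodic, with $\gamma(r)=r$ for $|r|\le1$. Take the datum $(a,b,c,w)=(\gamma(x_4),b_0,\gamma(x_4),\gamma(x_4)w_0)$, and let $s>5$, so that the equations hold in $C^1$. The linear transport equation gives $a=\gamma(x_4+\Phi)$, where $\Phi$ is the integral in \eqref{a}.

On $\{x_4=0\}$, $w$ solves a closed linear equation with zero datum, and so it vanishes. Consequently the trace of $\partial_4w$ solves the last equation of \eqref{auto}, with datum $w_0$ and with $\gamma(\Phi)$ in place of $a$. For $t\le t_j$ we have $|\Phi(t,\ell_j)|\le C\mu_j\kappa_jN_j^{-1}\sup_{[0,1]}|W|$. Hence, a.s.\ for large $j$, $\gamma(\Phi)=\Phi$ at these points. The proof of Theorem \ref{fail} again gives $\tau=0$ a.s.
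\end{Remark}

\begin{Remark}
We do not claim that the exponent $d/2+2$ is optimal, nor that \ref{A3} is necessary for $x$-dependent noise symbols. The two examples above are not written as conservation laws with a convex entropy. It remains open whether \eqref{cl} itself can be ill-posed when \ref{A3} fails.
\end{Remark}

\appendix
\section{Auxiliary results}

For $\rho\ge0$, let $\Gamma^r_\rho$ be the class of matrix symbols with $\|\partial_\xi^\alpha f(\cdot,\xi)\|_{W^{\rho,\infty}}\le C_\alpha\langle\xi\rangle^{r-|\alpha|}$ for all $\alpha$. For noninteger $\rho$, $W^{\rho,\infty}$ is the H\"older space. An operator has order $r$ if it is bounded from $H^{\gamma+r}$ to $H^\gamma$ for all $\gamma$. We collect standard properties of Bony's operators $T_f$ \cite{Bo}. See \cite[Chapters 5 and 6]{Me} and \cite[Chapter 2]{BCD}, and \cite{AM} for the periodic setting.

\begin{Lemma}\label{para}
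The following hold, with operator norms controlled by finitely many seminorms of the symbols.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item If $f\in\Gamma^r_0$, then $T_f$ has order $r$, and $T_{\partial_jf}=[\partial_j,T_f]$ has order $r+1$.
\item Let $\rho\in\{1,2\}$, $f\in\Gamma^r_\rho$ and $g\in\Gamma^{r'}_\rho$. Then $T_fT_g-T_{f\#g}$ has order $r+r'-\rho$ and $T_f^*-T_{f^\dagger}$ has order $r-\rho$, where
\[
f\#g=\sum_{|\alpha|<\rho}(-i)^{|\alpha|}\partial_\xi^\alpha f\,\partial_x^\alpha g,\qquad
f^\dagger=\sum_{|\alpha|<\rho}(-i)^{|\alpha|}\partial_\xi^\alpha\partial_x^\alpha f^* .
\]
\item For functions $f,g$, $\rho>0$ and $r+\rho>0$, we have $\|fg-T_fg-T_gf\|_{r+\rho}\le C\|f\|_{W^{\rho,\infty}}\|g\|_r$.
\item If $F(x,u)$ is smooth and $s>d/2+2$, then
\[
\|F(\cdot,u)\|_s+\|F(\cdot,u)-T_{D_uF(\cdot,u)}u\|_{s+1}\le C(\|u\|_{W^{2,\infty}})(1+\|u\|_s).
\]
\item If $f\in W^{\rho,\infty}$, $-\rho<r\le0$ and $r'<r+\rho$, then $\|fg-T_fg\|_{r'}\le C\|f\|_{W^{\rho,\infty}}\|g\|_r$.
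\end{enumerate}
\end{Lemma}

Let $S(x)$ be Lipschitz and uniformly positive definite, and put $f=\langle\xi\rangle^rS^{1/2}$. Applying (P2) to $T_f^*T_f$ and $T_{f^{-1}}T_f$, and interpolating, we obtain G\aa rding's inequality
\begin{equation}\label{garding}
(T_{\langle\xi\rangle^{2r}S}w,w)\ge c\|w\|_r^2-C\|w\|_{r-1}^2 .
\end{equation}

\begin{Lemma}\label{barrier}
Let $\mathcal M$ be a continuous martingale on $[0,T]$, starting at $0$, whose quadratic variation grows at rate at most $V$. Its $\frac13$-H\"older seminorm satisfies $\E[\mathcal M]_{1/3}\le C_T\sqrt V$.

Suppose moreover that $\dd y=\alpha\dd t+\dd\mathcal M$ up to a stopping time $\theta\le T$, that $y(0)\ge y_1>y_0$, and that $\alpha\ge D>0$ whenever $y\in[y_0,y_1]$. Then
\[
\p\Big(\inf_{t\le\theta}y(t)\le y_0\Big)\le C_T\sqrt V\,(y_1-y_0)^{-2/3}D^{-1/3}.
\]
\end{Lemma}

\begin{proof}
The first claim follows from the BDG inequality and Kolmogorov's criterion. If $y$ reaches $y_0$, it passes from $y_1$ to $y_0$ during some interval $[t',t]$ on which it stays in $[y_0,y_1]$. Then
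\[
\mathcal M(t')-\mathcal M(t)\ge y_1-y_0+D(t-t')\ge(y_1-y_0)^{2/3}D^{1/3}(t-t')^{1/3},
\]
and Markov's inequality gives the second claim.
\end{proof}

\end{document}
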